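\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\ngl}{\mathfrak n}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\tw}{\widetilde w}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{H\"older stability for the relativistic Schr\"odinger equation\\ from the final displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of time-dependent vector and scalar potentials in the relativistic Schr\"odinger equation on a bounded cylinder, in space dimension $n\ge2$. Only the final displacement $u(T,\cdot)$ is measured. For sufficiently regular potentials that agree to high order on the boundary of the cylinder, we prove H\"older stability for both potentials, modulo gauge, with any exponent below $1$. The exponent $1$ is impossible. Without these additional assumptions we prove log and log-log estimates, where log-log and log-log-log estimates were known from more data.
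\end{abstract}

\section{Introduction and statement of the main results}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary $\Gamma$ and outward normal $\nu$. It need not be convex, and $T>0$ is arbitrary. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. For a real vector potential $\A=(A_0,\dots,A_n)\in C_c^\infty(Q)$ and a scalar potential $q\in L^\infty(Q)$, let
\[
\mathcal L_{\A,q}=(\dd_t+A_0)^2-\sum_{k=1}^n(\dd_{x_k}+A_k)^2+q .
\]
For data $(u_0,u_1,f)\in H^1(\Omega)\times L^2(\Omega)\times H^1(\Sigma)$ with $u_0|_\Gamma=f|_{t=0}$, the problem
\[
\mathcal L_{\A,q}u=0\ \text{ in }Q,\qquad (u|_{t=0},\dd_tu|_{t=0},u|_\Sigma)=(u_0,u_1,f)
\]
has a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, see \cite{LLT}. Our measurement is
\[
\Lambda^T(u_0,u_1,f)=u(T,\cdot)\in H^1(\Omega).
\]
For two pairs $(\A_i,q_i)$, $i=1,2$, let $\ep$ be the operator norm of $\Lambda_1^T-\Lambda_2^T$. The input-output operator $\Lambda$ of Senapati \cite{Sen} records $u(T,\cdot)$ together with $\dd_\nu u$ on slightly more than half of $\Sigma$. Hence $\ep\le\|\Lambda_1-\Lambda_2\|_*$, and our estimates apply to $\Lambda$ as well. As in \cite{Sen}, the gauge is fixed by
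\begin{equation}\label{gauge}
\operatorname{div}_{(t,x)}\A_1=\operatorname{div}_{(t,x)}\A_2 .
\end{equation}

\begin{theorem}\label{T1}
For every $M>0$ and $\mu\in(0,1)$ there is an integer $s=s(Q,M,\mu)$ with the following property. Let $C_0>0$ be arbitrary. Assume \eqref{gauge}, $q_1-q_2\in H_0^s(Q)$, and
\[
\|\A_i\|_{C^1(\overline Q)}+\|q_i\|_{L^\infty(Q)}\le M,\qquad \|\A_i\|_{H^s(Q)}+\|q_i\|_{H^s(Q)}\le C_0 .
\]
Then, with $C=C(Q,M,\mu,C_0)$,
\[
\|\A_1-\A_2\|_{L^\infty(Q)}+\|q_1-q_2\|_{L^\infty(Q)}\le C\ep^\mu .
\]
\end{theorem}

The second result concerns exactly the admissible class of \cite{Sen}.

\begin{theorem}\label{T2}
Let $\alpha,C_0>0$. Assume \eqref{gauge}, and that $\A_i,q_i$ have norm at most $C_0$ in $H^{\frac{n+1}2+\alpha}(Q)$. There are $C,\mu,\ep_0>0$, depending only on $Q,\alpha,C_0$, such that for $\ep\le\ep_0$,
\[
\|\A_1-\A_2\|_{L^\infty(Q)}\le C|\log\ep|^{-\mu},\qquad \|q_1-q_2\|_{L^\infty(Q)}\le C\big(\log|\log\ep|\big)^{-\mu}.
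\]
\end{theorem}

The range $\mu<1$ in Theorem \ref{T1} is optimal. Take $\A_1=\A_2=0$, $q_1=0$ and $q_2(z)=\rho^{\frac{n+1}2-s}g(\rho(z-z_0))$, with $0\ne g\in C_c^\infty$, $z_0\in Q$ and $\rho\to\infty$. Then $q_2$ is bounded in $H^s$, while the energy estimate gives $\ep\le C\|q_2\|_{L^1_tL^{n+1}_x}\le C\rho^{-1}\|q_2\|_{L^\infty}$. So $\mu=1$ fails for every $s$, and $s$ must tend to infinity as $\mu\to1$. We do not know whether a H\"older estimate holds in the whole class of Theorem \ref{T2}. Our proof needs both the flatness of $q_1-q_2$ on $\dd Q$ and an amount of regularity that depends on $M$.

We now describe earlier work. Geometric optics solutions were used for the wave equation by Rakesh and Symes \cite{RS}, and for time-dependent potentials by Ramm and Sj\"ostrand \cite{RSj}. Uniqueness from partial data with first order terms is due to Kian \cite{K2} and to Krishnan and Vashisth \cite{KV}. Stability estimates of logarithmic or iterated logarithmic type appear in \cite{Sal,BA,K1,BB}. For $n\ge3$ and $T>\operatorname{diam}\Omega$, Senapati \cite{Sen} obtained from $\Lambda$ a log-log estimate for $\A$ and a log-log-log estimate for $q$. The same rates were recently proved for coupled systems \cite{KKS}. Theorem \ref{T2} removes one logarithm from each estimate of \cite{Sen} and uses no Neumann data. These earlier stability proofs pass through the light ray transform, which misses timelike frequencies and admits no H\"older estimate in Sobolev spaces \cite{BMO}.

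The work closest to Theorem \ref{T1} is that of Krishnan, Rakesh and Senapati \cite{KRS} (see also \cite{KRS2}). Adapting the method of Bukhgeim and Klibanov \cite{BK}, they proved Lipschitz estimates in $L^2$ for the Cauchy problem in $\R^n$, from both $u(T,\cdot)$ and $\dd_tu(T,\cdot)$. Their simultaneous estimate for $\A$ and $q$ needs further data, and they point out that their method does not adapt to a forward problem on a bounded cylinder. We borrow their idea of integrating an energy estimate behind a plane front over the delay of the front. The new points are the treatment of the reflecting boundary and the replacement of the unknown $\dd_tu(T,\cdot)$ by a symmetry argument, averaged over all directions.

\section{Energy estimates and progressing wave solutions}

Write $z=(t,x)$, $\dd=(\dd_t,\nabla)$ and $\langle a,b\rangle=a_0b_0-\sum_{k\ge1}a_kb_k$. Then
\[
L_i:=\mathcal L_{\A_i,q_i}=\Box+2\langle\A_i,\dd\rangle+c_i,\qquad c_i=\langle\dd,\A_i\rangle+\langle\A_i,\A_i\rangle+q_i .
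\]
From now on $\A=\A_2-\A_1$, $q=q_2-q_1$, $c=c_2-c_1$, and $V=L_2-L_1=2\langle\A,\dd\rangle+c$. For $\omega\in\Sp$ put
\[
\varphi=t-x\cdot\omega,\quad Y=\dd_t+\omega\cdot\nabla,\quad\nabla_\perp=\nabla-\omega(\omega\cdot\nabla),\quad \A_i^\omega=\A_i\cdot(1,\omega),\quad\T_i=Y+\A_i^\omega ,
\]
and define $\A^\omega$ likewise. We have $L_i(f(\varphi)b)=f(\varphi)L_ib+2f'(\varphi)\T_ib$.

A \emph{forward solution} is a solution that vanishes on $\Sigma$ and has zero Cauchy data at $t=0$. If $L_2u=0$ and $w$ is the forward solution of $L_1w=Vu$, then $u+w$ solves the equation for $L_1$ with the data of $u$. Thus
\begin{equation}\label{data}
\|w(T)\|_{H^1(\Omega)}\le\ep\,\|(u|_{t=0},\dd_tu|_{t=0},u|_\Sigma)\|_{H^1\times L^2\times H^1}.
\end{equation}
Let $\|y(t)\|_E=\|y(t)\|_{H^1}+\|\dd_ty(t)\|_{L^2}$. We use freely the energy estimate for the Dirichlet problem, its versions for $\dd_t^by$, and the elliptic estimates that convert time derivatives into space derivatives.

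If $y|_\Sigma=0$ and $\tau\in\R$, the divergence theorem gives
\begin{equation}\label{flux}
\begin{split}
\frac d{dt}\int_{\Omega\cap\{\varphi>\tau\}}\big(|\dd y|^2+|y|^2\big)dx
={}&\int_{\Omega\cap\{\varphi=\tau\}}\big(|Yy|^2+|\nabla_\perp y|^2+|y|^2\big)dS\\
&+2\operatorname{Re}\int_{\Omega\cap\{\varphi>\tau\}}(\Box y+y)\,\dd_t\overline y\,dx .
\end{split}
\end{equation}
For a function $y(z,\tau)$ let $E_t(y)$ be the integral over $\tau\in\R$ of the energy that is differentiated on the left, and let $y^\circ(z)=y(z,\varphi(z))$. Put
\[
D=\{(z,\tau)\in Q\times\R:\varphi(z)>\tau\},\qquad\Phi(\psi)=\int_Q\big(|Y\psi|^2+|\nabla_\perp\psi|^2+|\psi|^2\big)dz .
\]
\emph{The symbol $C_*$ denotes constants that depend only on $Q$ and $M$.}

\begin{lemma}\label{L1}
If $y\in H^2(Q\times\R)$ vanishes on $\Sigma\times\R$, then
\[
\sup_tE_t(y)\le C_*\big(E_0(y)+\Phi(y^\circ)+\|L_1y\|^2_{L^2(D)}\big),\qquad
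\Phi(y^\circ)+\sup_tE_t(y)\le C_*\big(E_T(y)+\|L_1y\|^2_{L^2(D)}\big).
\]
The second bound for $\sup_tE_t(y)$ also holds for finite energy solutions.
\end{lemma}
\begin{proof}
Integrate \eqref{flux} in $\tau$, noting that $Y\varphi=0$ and $\nabla_\perp\varphi=0$. Then apply Gronwall's lemma in each direction of time. The last assertion follows by approximation.
\end{proof}

\subsection{Construction of progressing wave solutions}

Until the end of Section 3 we assume the hypotheses of Theorem \ref{T1}. Extend $\A_i$ and $q$ by zero, extend $q_1$ to a compactly supported $H^s$ function, and put $q_2=q_1+q$. Set
\[
\ell=n+3,\qquad J=\ell+N,
\]
where the integer $N=N(Q,M)$ is chosen in Lemma \ref{L8}.

The argument involves finitely many Sobolev and $C^k$ norms, of orders depending only on $n$ and $N$. We fix an integer $s_0=s_0(n,N)$ large enough for all of them, take $s>s_0$, and put
\[
B=\|\A\|_{H^{s_0}}+\|q\|_{H^{s_0}} .
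\]
``Smooth'' means having the finite regularity that is needed. Constants in $\ls$ may depend on $Q,M,C_0,s,N$, but not on $\omega$. A quantity is \emph{negligible} if it is $\ls\ep^\theta B^{1-\theta}$ for some $\theta=\theta(n,N)\in(0,1]$, and $\ngl$ stands for any such quantity. A function is called $O(B)$, or negligible, if its norms of the required orders are. By interpolation, a function that is $O(B)$ and has negligible $L^2$ norm is negligible.

We shall prove that
\begin{equation}\label{goal}
\|\A\|_{L^2}+\|q\|_{L^2}\le\ngl .
\end{equation}
This is trivial if $\ep\ge B$. Since $\ep$ may be replaced by any larger number, we assume $0<\ep\le B$.

Define
\[
a(t,x)=\exp\Big(-\int_0^t\A_2^\omega(t',x-(t-t')\omega)\,dt'\Big),\qquad U_0=0,\quad U_1=a,
\]
and solve $2\T_2U_{j+1}=-L_2U_j$, $U_{j+1}|_{t=0}=0$, for $j\ge1$. For a large integer $j_0$,
\[
L_2\sum_{j=1}^{j_0}U_j\frac{(\varphi-\tau)_+^j}{j!}=(L_2U_{j_0})\frac{(\varphi-\tau)_+^{j_0}}{j_0!}.
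\]
We subtract the solution in $[0,T]\times\R^n$ with this source and zero Cauchy data. That solution is smooth in $(z,\tau)$ and vanishes for $\varphi<\tau$. The result is a Lipschitz solution $U(z,\tau)1_{\varphi>\tau}$ of $L_2u=0$, where $U$ is smooth and $((-\dd_\tau)^jU)^\circ=U_j$ for $j\le J+1$.

Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $\varphi(\overline Q)$ for all $\omega$, and put $F=\chi(\tau)VU$. This function is supported in $\overline Q\times\operatorname{supp}\chi$ and is $O(B)$ on $\R^{1+n}\times\R$. Here we use the flatness of $\A$ and $q$ on $\dd Q$. Let $w(z,\tau)$ be the forward solution, for $0\le t\le T+1$, of
\[
L_1w=F\,1_{\varphi>\tau}.
\]
Then $w=0$ for $\varphi<\tau$. Since $U^\circ=0$, the source is $\chi V(U1_{\varphi>\tau})$, and \eqref{data} gives $\|w(T,\cdot,\tau)\|_{H^1}\ls\ep$. We first show that $\dd_tw(T)$ is also small at high frequencies in $\tau$.

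\begin{lemma}\label{L2}
Let $w_\lambda=\int e^{\ii\lambda\tau}w\,d\tau$ and $v=e^{-\ii\lambda t}w_\lambda$, and fix a large integer $l$. For $T\le t\le T+1$ we have $\|\dd_t^bv\|_{H^1}\ls B$ for $b\le l$, and
\[
\|w_\lambda(t)\|_E\ls\min\big\{(1+|\lambda|)^{-1}B,\ (1+|\lambda|)\ep+(1+|\lambda|)^{1-l}B\big\}.
\]
\end{lemma}
\begin{proof}
The source for $w_\lambda$ is $e^{\ii\lambda\varphi}\int_0^\infty e^{-\ii\lambda r}F(z,\varphi-r)\,dr$. Its $L^2$ norm is $\ls(1+|\lambda|)^{-1}B$, which gives the first bound in the minimum. Applying $(\dd_t-\ii\lambda)^b$ to it gives a function of $L^2$ norm $\ls B$. The commutator of $\dd_t-\ii\lambda$ with $L_1$ is a first order operator independent of $\lambda$. By induction $\|(\dd_t-\ii\lambda)^bw_\lambda\|_E\ls B$, which is the bound on $v$.

Let $e=\|w_\lambda(T)\|_E$, and let $v_0,v_1$ be the suprema of $\|v\|_{L^2}$, $\|\dd_tv\|_{L^2}$ over $[T,T+1]$. The source vanishes on this interval. Hence $\ii\lambda v=e^{-\ii\lambda t}\dd_tw_\lambda-\dd_tv$ gives
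\[
|\lambda|v_0\ls e+v_1,\qquad e\ls(1+|\lambda|)\ep+v_1 .
\]
Interpolation in $t$ gives $v_1\ls\rho v_0+\rho^{1-l}B$ for all $\rho\ge1$. Take $\rho=\delta|\lambda|$ with $\delta$ small and fixed, and absorb. This proves the second bound for $|\lambda|\ge1/\delta$. For smaller $|\lambda|$ it follows from the first.
\end{proof}

The function $w$ may contain singularities reflected from $\Sigma$. The next lemma removes them at negligible cost.

\begin{lemma}\label{L3}
There is a smooth $O(B)$ function $\tw$ on $(0,T+1)\times\Omega\times\R$ that vanishes on the lateral boundary, solves $L_1\tw=F$, and has the following properties.

{\rm(a)} $\tw|_{t=T}$ and $\tw^\circ|_Q$ are negligible.

{\rm(b)} The derivatives of $\tw$ are negligible on $\{t=0,\ \varphi>\tau\}$ and on $\{t=T,\ \varphi<\tau\}$.
\end{lemma}
\begin{proof}
Let $\lambda_*=(B/\ep)^{1/l}$, and let $w^\flat$ be the part of $w$ with $\tau$-frequencies $|\lambda|\le\lambda_*$. For these $\lambda$ and $t\ge T$, Lemma \ref{L2} gives $\|v\|_{H^1}\ls(1+|\lambda|)^{1-l}B$. By interpolation, $\|\dd_t^bv\|_{H^1}\ls(1+|\lambda|)^{(1-l)/2}B$ for $b\le l/2$. With $l$ large, elliptic regularity shows that $w^\flat$ is a smooth $O(B)$ solution of $L_1w^\flat=0$ for $t\ge T$.

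Let $\tw$ be the Dirichlet solution of $L_1\tw=F$ that equals $w^\flat$ for $t\ge T$. It is smooth and $O(B)$, because $F$ is smooth across $t=T$. Also $\|\tw(T)\|_{L^2(\Omega\times\R)}\le\|w(T)\|_{L^2(\Omega\times\R)}\ls\ep$.

For $t\ge T$, Lemma \ref{L2} gives $\int\|w-\tw\|_E^2\,d\tau\ls B^2/\lambda_*$. Since $w=0$ for $\varphi<\tau$, this proves (b) at $t=T$. In $D$ we have $L_1(w-\tw)=0$, so $E_t(w-\tw)^{1/2}\le\ngl$ for all $t$, by Lemma \ref{L1}. At $t=0$ this controls the Cauchy data of $\tw$ in $\{\varphi>\tau\}$, and the equation controls the higher time derivatives. Finally $w^\circ=0$. The trace inequality on the segments $[t,t+1]\times\{x\}\times\{\varphi(t,x)\}$ therefore gives $\|\tw^\circ\|_{L^2(Q)}\le\ngl$.
\end{proof}

Let $\psi_j=((-\dd_\tau)^j\tw)^\circ$ in $Q$.

\begin{lemma}\label{L4}
There are smooth $O(B)$ functions $\vt_0=0,\vt_1,\dots,\vt_J$ on $\R^{1+n}$, supported in a fixed ball, such that $\vt_j$ is negligible outside $\overline Q$, $\psi_j-a\vt_j$ is negligible in $Q$, and
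\begin{equation}\label{trans}
2Y\vt_{j+1}+\Box\vt_j=f_j+2\A^\omega\vt_{j+1}+\mathcal P\vt_j+e_j\qquad(0\le j<J).
\end{equation}
Here $e_j$ is negligible, $\mathcal P$ is a first order operator, and
\[
f_0=2\A^\omega,\qquad f_1=c+b_1\cdot\A,\qquad f_j=b_j'c+b_j\cdot\A\quad(j\ge2).
\]
The functions $b_j,b_j'$ and the coefficients of $\mathcal P$ are smooth and uniformly bounded with their derivatives. Moreover,
\begin{equation}\label{ray}
\sup_{x,\omega}\Big|\int_\R\A^\omega(t,x+t\omega)\,dt\Big|\le\ngl .
\end{equation}
\end{lemma}
\begin{proof}
In the coordinates $(z,r)$, $r=\varphi-\tau$, the operator $L_1$ becomes $L_1+2\T_1\dd_r$. Differentiating $L_1\tw=F$ at $r=0$ gives
\[
2\T_1\psi_{j+1}+L_1\psi_j=F_j:=VU_j+2\A^\omega U_{j+1}\quad\text{in }Q.
\]
Let $\psi_j'$ solve the same equations in $\{t<T+1\}\times\R^n$, with $\psi_0'=0$ and $\psi_j'=0$ for $t<0$. These functions are smooth and $O(B)$.

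We claim that $\psi_j'-1_Q\psi_j$ has negligible $L^2$ norm. By interpolation, this makes $\psi_j'$ negligible outside $\overline Q$ and $\psi_j'-\psi_j$ negligible in $Q$. The case $j=0$ is Lemma \ref{L3}(a). The function $\psi_{j+1}$ vanishes on $\Sigma$, and its traces at $t=0,T$ are negligible by Lemma \ref{L3}. Apart from measures on $\{t=0\}$ and $\{t=T\}$ given by these traces,
\[
2\T_1(\psi_{j+1}'-1_Q\psi_{j+1})=-1_QL_1(\psi_j'-\psi_j)-1_{Q^c}L_1\psi_j' .
\]
Integration along the rays of $Y$ completes the induction.

Put $\vt_j=\beta(t)\psi_j'/a$, where $\beta=1$ for $t\le T$ and $\beta=0$ for $t\ge T+\frac12$. Since $a^{-1}\T_1a=Y-\A^\omega$ as operators, we obtain \eqref{trans} with $f_j=F_j/a$. Finally $\psi_1'/a=\exp(\int_0^t\A^\omega)-1$, with the integral taken along the ray. This is negligible for $t>T$ and $\A$ is real, so \eqref{ray} follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

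The plan is as follows. Since $\tw(T)$ is negligible, $\tw$ is essentially odd about $t=T$. Thus $(\dd_\tau+\dd_t)^N\tw$ and $(\dd_\tau-\dd_t)^N\tw$ have the same final energy up to lower order terms, and Lemma \ref{L1} transfers this comparison to the front. At timelike frequencies the second quantity turns out to be much smaller than the first, on average over $\omega$, when $N$ is large. This controls those frequencies. The remaining ones are controlled by ray integrals, with analytic continuation needed only across a strip of fixed width around the light cone.

Write $\zeta=(\zeta_0,\xi)$ and $\wh f(\zeta)=\int e^{-\ii z\cdot\zeta}f\,dz$. An unlabelled norm is that of $L^2(\R^{1+n}_\zeta)$, and $\|f\|_k=\|k\wh f\|$ for a weight $k(\zeta)$. Put
\[
\sigma=\zeta_0+\omega\cdot\xi,\qquad p=\zeta_0^2-|\xi|^2,\qquad Z^2=1+\sigma^2+|\xi-(\omega\cdot\xi)\omega|^2 .
\]
Note that $Z^2-1=2\zeta_0\sigma-p=|\zeta_0\omega+\xi|^2$. Up to a constant factor, $\|f\|_Z^2$ is the analogue of $\Phi(f)$ on $\R^{1+n}$.

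\subsection{The reflection inequality}

\begin{lemma}\label{L5}
We have
\[
\|\dd_t^N\vt_\ell\|_Z\le C_*\Big\|\sum_{j=0}^N\binom Nj2^j\dd_t^{N-j}\vt_{\ell+j}\Big\|_Z+C\mathcal E,
\]
where
\[
\mathcal E=\sum_{j\ge\ell,\ j+b<J}\|\dd_t^b\vt_j\|_Z+\|\A\|_{H^N}+\|c\|_{H^N}+\ngl .
\]
\end{lemma}
\begin{proof}
Let $y_\pm=\dd_\tau^\ell(\dd_\tau\pm\dd_t)^N\tw$. The field $\dd_\tau+\dd_t$ is tangent to $\{\tau=\varphi\}$, so up to signs
\[
y_+^\circ=\dd_t^N\psi_\ell,\qquad y_-^\circ=\sum_j\binom Nj2^j\dd_t^{N-j}\psi_{\ell+j}.
\]
Multiplication by $a^{\pm1}$ changes $\Phi$ by at most a factor $C_*$, and the terms in which $\dd_t$ falls on $a$ are included in $\mathcal E$. By Lemma \ref{L4}, it suffices to prove $\Phi(y_+^\circ)\le C_*\Phi(y_-^\circ)+C\mathcal E^2$.

The operator $L_1$ commutes with $\dd_\tau$. For $j\ge\ell$ and $j+b\le J$ we have $b\le N$, and
\[
\|L_1\dd_\tau^j\dd_t^b\tw\|^2_{L^2(D)}\ls\|\A\|^2_{H^N}+\|c\|_{H^N}^2+\sum_{b'<b}\sup_tE_t(\dd_\tau^j\dd_t^{b'}\tw).
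\]
Lemma \ref{L1}, Lemma \ref{L3}(b) and induction on $b$ give
\begin{equation}\label{lower}
\sup_tE_t(\dd_\tau^j\dd_t^b\tw)\ls\mathcal E^2\quad(j\ge\ell,\ j+b<J),\qquad\|L_1y_\pm\|_{L^2(D)}\ls\mathcal E .
\end{equation}
By Lemma \ref{L1} again, it remains to show that $E_T(y_+)\le2E_T(y_-)+C\mathcal E^2$.

Both $y_++y_-$ and $\dd_t(y_+-y_-)$ contain only even time derivatives of $\tw$. Fix $j\ge\ell$ and put $g_b=\dd_\tau^j\dd_t^b\tw|_{t=T}$. It is enough to bound $g_b$ by $C\mathcal E$ in $L^2(\R_\tau;H^\kappa(\Omega))$ when $b$ is even, $\kappa\in\{0,1\}$ and $j+b+\kappa=J+1$. We omit $L^2(\R_\tau)$ from the notation. For $t\ge T$ the equation is $\dd_t^2\tw=\Delta\tw-q_1\tw$, so
\[
g_{b+2}=\Delta g_b-\sum_{i\le b}\binom bi(\dd_t^{b-i}q_1)g_i,\qquad g_b|_\Gamma=0 .
\]
For even $b$, iteration expresses $g_b-\Delta^{b/2}g_0$ as a sum of differential operators of order at most $b-2-i$ applied to $g_i$, $i\le b-2$. The function $g_0$ is negligible. Applying elliptic regularity to the same recursion, we obtain
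\[
\|g_b\|_{H^\kappa}\ls\ngl+\sum_{i\le b-2}\|g_i\|_{H^{b-2-i+\kappa}}\ls\ngl+\sum_{i\le b-3+\kappa}\big(\|g_i\|_{H^1}+\|g_{i+1}\|_{L^2}\big).
\]
In the last sum $j+i\le J-2$. It is therefore $\ls\mathcal E$, by \eqref{lower} where $\varphi>\tau$ and by Lemma \ref{L3}(b) where $\varphi<\tau$.
\end{proof}

\subsection{Estimates at timelike frequencies}

Define
\[
R=1+|\zeta|,\quad S=1+|\sigma|,\quad d_\pm=1+\max\{0,\pm(|\zeta_0|-|\xi|)\},\quad d=d_+d_-,\quad m=Rd/S,
\]
\[
\G=\{|\zeta_0|-|\xi|\ge1\},\qquad\Ss=\{|\xi|-|\zeta_0|\ge1\}.
\]
All weights $k$ below are products of fixed powers of $R,S,d_\pm,Z$. They are temperate in the sense of \cite[Chapter 10]{H}, uniformly in $\omega$: $k(\zeta+\zeta')\ls(1+|\zeta'|)^Ck(\zeta)$.

\begin{lemma}\label{L6}
Let $f$ be supported in a fixed ball, and let $b$ be smooth with bounded derivatives. Then

{\rm(a)} $\|bf\|_k\ls\|f\|_k$;

{\rm(b)} $\|f\|_{kS}\ls\|(Y-b)f\|_k$;

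{\rm(c)} $\int_{\sigma=0}k^2|\wh f|^2\ls\|f\|^2_{kS^{-n}}$;

{\rm(d)} $\|f\|_{k/d_+}\le\delta\|f\|_k+C_\delta\|k\wh f\|_{L^2(\Ss)}$ for every $\delta>0$.
\end{lemma}
\begin{proof}
For (a), cut off $b$ and use Young's inequality. For (b), an integrating factor and (a) reduce us to $b=0$. Near the ball, $f=\int_0^\infty\beta(r)(Yf)(z-r(1,\omega))\,dr$, where $\beta\in C_c^\infty(\R)$ equals $1$ on a long interval $[0,r_0]$. The multiplier of this convolution is $O(1/S)$, and we use (a) again. For (c), write $f=\beta f$ with a cutoff $\beta(z)$. Then $|\wh f(\zeta)|^2\ls\int(1+|\zeta-\zeta'|)^{-P}|\wh f(\zeta')|^2d\zeta'$ for any $P$, and we integrate over the hyperplane.

For (d), fix $K,P$ and $\delta'>0$. There is $C$ such that
\[
|\wh g(0)|\le\delta'\|g\|_{H^{-P}}+C\|\wh g\|_{L^2(B')}
\]
for all $g$ supported in the fixed ball and all unit balls $B'\subset\{|\zeta|\le K+4\}$. Otherwise a sequence with $|\wh g(0)|=1$, bounded in $H^{-P}$, would have transforms converging locally uniformly to an entire function that vanishes on a ball but not at $0$.

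If $-1\le|\zeta_0|-|\xi|\le K$, then $\Ss$ contains a unit ball lying within distance $K+4$ of $\zeta$. Apply the inequality to $g=e^{-\ii z\cdot\zeta}f$, multiply by $k(\zeta)$, and take the $L^2$ norm over this strip. For $P$ large, the result is at most $C\delta'\|f\|_k+C_{K,\delta'}\|k\wh f\|_{L^2(\Ss)}$. Outside the strip and $\Ss$ we have $1/d_+\le1/K$. Choose $K$ large and $\delta'$ small.
\end{proof}

The norms in which we estimate the potentials are
\[
\Nn=\|\varpi H\|,\qquad\Rr=\|\varpi H/d_+\|,
\]
where
\[
H=|\wh c|+H_\A,\qquad H_\A=|\langle\zeta,\wh\A\rangle|+(Rd)^{1/2}|\wh\A|,\qquad\varpi=R^{J-2}(d/R)^{\frac{n-3}4}d_-^J .
\]
Since $\varpi\gtrsim R^{N+1}$ and $d_+\le R$, we have $\|\A\|_{H^N}+\|c\|_{H^N}\ls\Rr\le\Nn\ls B$.

Directly from the definitions,
\[
d_+\le S\ls R,\qquad S+d\ls Sd_-,\qquad|p|\ls Rd,\qquad Z^2\ls R(S+d),\qquad m\gtrsim d .
\]
We also have
\begin{equation}\label{geom}
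\int_{\Sp}(S+d)^{-\gamma}d\omega\ls d^{-\gamma}(d/R)^{\frac{n-1}2}\quad\big(\gamma>\tfrac{n-1}2\big),\qquad m|\wh{\A^\omega}|\ls d_-H_\A .
\end{equation}
Both are immediate if $|\zeta_0|<R/4$, since then $d\gtrsim R$. Otherwise $|\omega+\xi/\zeta_0|^2\ls(S+d)/R$. Hence $\{\omega:S+d\le r\}$ has measure $\ls(r/R)^{(n-1)/2}$, which gives the first bound. The identity $(1,-\omega)=\zeta/\zeta_0-(0,\omega+\xi/\zeta_0)$ gives
\[
|\wh{\A^\omega}|\ls R^{-1}|\langle\zeta,\wh\A\rangle|+((S+d)/R)^{1/2}|\wh\A|,
\]
which gives the second. Using $1/S\ls d_-/(S+d)$ and \eqref{geom} with $\gamma=2j-3$, we get
\begin{equation}\label{average}
\int_{\Sp}\big(R^bZS^{-1}m^{j-2}d_-\big)^2d\omega\ls R^{2(j+b-J)}\varpi^2\qquad(j\ge\ell,\ j+b\le J).
\end{equation}

On $\G$, where $|\sigma|\ge1$, the principal part of \eqref{trans} is solved by
\[
\Theta_0=0,\qquad\Theta_1=\frac{\wh{\A^\omega}}{\ii\sigma},\qquad\Theta_2=\frac{p\Theta_1+\wh c}{2\ii\sigma},\qquad\Theta_{j+1}=\frac{p\,\Theta_j}{2\ii\sigma}\quad(j\ge2).
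\]

\begin{lemma}\label{L7}
For $1\le j\le J$,
\[
\|\vt_j\|_{kS}\ls\|km^{j-2}d_-H\|+\ngl,\qquad
\|kS(\wh\vt_j-\Theta_j)\|_{L^2(\G)}\ls\|km^{j-2}d_-H/d_+\|+\ngl .
\]
For $j=1$, $H$ can be replaced by $H_\A$ in the first bound.
\end{lemma}
\begin{proof}
By \eqref{trans} and Lemma \ref{L6}(a),(b),
\[
\|\vt_{j+1}\|_{kS}\ls\|\vt_j\|_{kmS}+\|f_j\|_k+\ngl .
\]
Now $\|f_0\|_k\ls\|km^{-1}d_-H_\A\|$ by \eqref{geom}, and $\|f_j\|_k\ls\|kH\|$ for $j\ge1$. The first bound follows by induction.

On $\G$ we have $2\ii\sigma(\wh\vt_{j+1}-\Theta_{j+1})=p(\wh\vt_j-\Theta_j)+\wh r_j$, where
\[
r_j=2\A^\omega\vt_{j+1}+\mathcal P\vt_j+e_j+f_j',\qquad f_0'=0,\quad f_1'=b_1\cdot\A,\quad f_j'=f_j\ \ (j\ge2).
\]
The first bound, together with $R/S=m/d$, $|\wh\A|\ls H/d$ and $m\gtrsim d$, gives
\[
\|r_j\|_k\ls\|km^{j-1}d_-H(S^{-1}+d^{-1})\|+\ngl .
\]
Since $S,d\ge d_+$, the second bound follows by induction.
\end{proof}

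\begin{lemma}\label{L8}
If $N$ is large enough in terms of $Q$ and $M$, then $\Nn\ls\Rr+\ngl$.
\end{lemma}
\begin{proof}
On $\G$ put $X=p/(2\sigma\zeta_0)$, so that $\Theta_{j+1}=-\ii\zeta_0X\Theta_j$ for $j\ge2$. Then
\[
\sum_j\binom Nj2^j(\ii\zeta_0)^{N-j}\Theta_{\ell+j}=(\ii\zeta_0)^N(1-2X)^N\Theta_\ell .
\]
For $N'\in\{0,N\}$ let
\[
I_{N'}(\zeta)=\int_{\Sp}Z^2\zeta_0^{2N}(1-2X)^{2N'}|\Theta_\ell|^2d\omega .
\]
Square the inequality of Lemma \ref{L5} and integrate it in $\omega$. By Lemma \ref{L7} and \eqref{average}, each of the following contributes $\ls\Rr^2+\ngl^2$: the term $\mathcal E$, since $R^{-1}\le d_+^{-1}$; the complement of $\G$, where $d_+\le2$; and the error made in replacing $\wh\vt_j$ by $\Theta_j$ on $\G$. Therefore
\begin{equation}\label{compare}
\int_\G I_0\,d\zeta\le C_*\int_\G I_N\,d\zeta+C(\Rr^2+\ngl^2).
\end{equation}

We compute these integrals in the rest frame of $\zeta$. By symmetry take $\zeta_0>0$, and rotate so that $\xi=|\xi|e_1$. The vectors
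\[
e^{(1)}=(|\xi|,\zeta_0e_1)/\sqrt p,\qquad e^{(i)}=(0,e_i)\quad(2\le i\le n)
\]
are Minkowski orthogonal to $\zeta$ and to each other, and have square $-1$. The null vector $K=\zeta_0X(1,-\omega)$ satisfies $\langle K,\zeta\rangle=p/2$. Hence
\[
K=\frac\zeta2+\frac{\sqrt p}2\sum_i\eta_ie^{(i)},\qquad\eta\in\Sp,\qquad 2X-1=\frac{|\xi|}{\zeta_0}\eta_1 .
\]
The map $\omega\mapsto\eta$ is a diffeomorphism of the sphere. We have $-\langle dK,dK\rangle=(\zeta_0X)^2|d\omega|^2=\frac p4|d\eta|^2$, so the surface measures satisfy $d\omega=(\sqrt p/(2\zeta_0X))^{n-1}d\eta$. Next,
\[
2\ii\sigma\Theta_2=\wh c-2\ii\langle\wh\A,K\rangle=g_0-g\cdot\eta,\qquad g_0=\wh c-\ii\langle\zeta,\wh\A\rangle,\quad g_i=\ii\sqrt p\,\langle\wh\A,e^{(i)}\rangle .
\]
Finally $(Z^2-1)/(4\sigma^2)=\zeta_0^2X(1-X)/p$, and $Z^2-1\ge1$. It follows that, up to factors depending only on $n$,
\[
I_{N'}\asymp\zeta_0^{2J-4}\Big(\frac p{\zeta_0^2}\Big)^{\frac{n-3}2}\int_{\Sp}X^{2\ell-2-n}(1-X)\Big(\frac{|\xi|\eta_1}{\zeta_0}\Big)^{2N'}|g_0-g\cdot\eta|^2d\eta .
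\]
For $N'=0$, restrict the integral to $|\eta_1|\le\frac12$, where $\frac14\le X\le\frac34$. By symmetry of this set, the integral is at least $C_n^{-1}(|g_0|^2+|g|^2)$. For $N'=N$ it is at most $C_n(|g_0|^2+|g|^2)\int\eta_1^{2N}d\eta$. The last integral tends to $0$ as $N\to\infty$, and $C_*$ does not depend on $N$. We fix $N$ so that $C_*I_N\le\frac12I_0$ on $\G$. Then \eqref{compare} gives
\[
\int_\G\varpi^2(|g_0|^2+|g|^2)\,d\zeta\ls\Rr^2+\ngl^2 ,
\]
because $p\asymp Rd$, $|\zeta_0|\asymp R$ and $d_-=1$ on $\G$.

By \eqref{gauge}, $\zeta_0\wh A_0+|\xi|\wh A_1=0$. Thus
\[
|\wh A_0|\le|\wh A_1|,\qquad|\langle\zeta,\wh\A\rangle|=2|\xi||\wh A_1|,\qquad|g_1|\ge\zeta_0|\wh A_1|,\qquad|g_i|=\sqrt p\,|\wh A_i|\quad(i\ge2).
\]
So $H\ls|g_0|+|g|$ on $\G$. The complement of $\G$ contributes at most $2\Rr$ to $\Nn$.
\end{proof}

\subsection{The remaining frequencies of the vector potential}

\begin{lemma}\label{L9}
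For each fixed $P$ that is needed, $\|R^PH_\A\|_{L^2(\Ss)}\le\ngl$. For every $\delta>0$,
\[
\Rr_\A:=\|\varpi H_\A/d_+\|\le\delta\Nn+C_\delta\ngl .
\]
\end{lemma}
\begin{proof}
By \eqref{ray}, $|\wh\A(\zeta)\cdot(1,\omega)|\le\ngl$ whenever $\sigma=0$. For $\zeta\in\Ss$ use the directions
\[
\omega=-\zeta_0\xi/|\xi|^2\pm(1-\zeta_0^2/|\xi|^2)^{1/2}e,\qquad e\perp\xi,\quad|e|=1 .
\]
Write $\wh\A=(\wh A_0,\wh A')$. Subtracting and adding the two estimates gives $|e\cdot\wh A'|\ls R^{1/2}\ngl$ and $|\wh A_0-\zeta_0\xi\cdot\wh A'/|\xi|^2|\le\ngl$. Since $\xi\cdot\wh A'=-\zeta_0\wh A_0$, we obtain $|\wh\A|\ls R^{1/2}\ngl$ on $\Ss$. Taking a geometric mean with $|\wh\A|\ls R^{-s_0}B$ proves the first assertion. For the second, apply Lemma \ref{L6}(d) to $\langle\dd,\A\rangle$ with weight $\varpi$, and to $\A$ with weight $\varpi(Rd)^{1/2}$.
\end{proof}

\subsection{The remaining frequencies of the scalar potential}

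\begin{lemma}\label{L10}
$\|\varpi\wh c\|_{L^2(\Ss)}\ls\Rr_\A+\ngl$.
\end{lemma}
\begin{proof}
Equation \eqref{trans} with $j=1$ reads $c=2Y\vt_2+h$, where
\[
h=(\Box-\mathcal P)\vt_1-2\vt_2\A^\omega-b_1\cdot\A-e_1 .
\]
We treat $\vt_2$ here as a bounded smooth coefficient. Lemmas \ref{L6}(a) and \ref{L7} then give $\|h\|_k\ls\|kd_-H_\A\|+\ngl$. On $\{\sigma=0\}$ we have $\wh c=\wh h$, so Lemma \ref{L6}(c) yields
\[
\int_{\sigma=0}k^2|\wh c|^2\ls\|kS^{-n}d_-H_\A\|^2+\ngl^2 .
\]
Take $k=\varpi d^{1/2}(R/d)^{(n-1)/4}$ and integrate in $\omega$. On the left there appears the density
\[
C_n|\xi|^{-1}(1-\zeta_0^2/|\xi|^2)^{\frac{n-3}2}\asymp d^{-1}(d/R)^{\frac{n-1}2}\qquad(\zeta\in\Ss).
\]
On the right, \eqref{geom} gives $\int S^{-2n}d\omega\ls d_+^{-2n}(d/R)^{(n-1)/2}$. Hence
\[
\|\varpi\wh c\|^2_{L^2(\Ss)}\ls\int\varpi^2d_-^3d_+^{1-2n}H_\A^2\,d\zeta+\ngl^2 .
\]
The part of this integral over $\Ss$ is $\ngl^2$ by Lemma \ref{L9}. Elsewhere $d_-\le2$, and the integral is $\ls\Rr_\A^2$.
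\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L6}(d), applied to $c$, and Lemmas \ref{L9} and \ref{L10} give
\[
\Rr\le\delta\Nn+C_\delta(\Rr_\A+\ngl)\le(\delta+C_\delta\delta')\Nn+C_{\delta,\delta'}\ngl .
\]
Choose first $\delta$ and then $\delta'$ small. As $\Nn$ is finite, Lemma \ref{L8} gives $\Nn\le\ngl$. Since $q=c-\langle\dd,\A\rangle-\langle\A_1+\A_2,\A\rangle$, this proves \eqref{goal}.

Let $\kappa=1-s_0/s$. Interpolation between $L^2$ and $H^s$ gives $B\ls(\ep^\theta B^{1-\theta})^\kappa$, that is,
\[
B\ls\ep^{\frac{\theta\kappa}{1-\kappa+\theta\kappa}} .
\]
The numbers $s_0$ and $\theta$ do not depend on $s$ or $C_0$, so the exponent is at least $\mu$ when $s$ is large. The Sobolev embedding finishes the proof for $\ep\le1$. For $\ep>1$ the a priori bound suffices.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Constants now depend on $Q,\alpha,C_0$, and $\gamma_1,\gamma_2,\dots$ are small positive exponents. We may assume $\alpha<\frac12$. Put $\gamma=\alpha/2$ and $\|\cdot\|_{\mathcal X}=\|\cdot\|_{L^\infty}+\|\cdot\|_{W^{1,n+1}}$. Extend $\A_i$ by zero and $q_i$ by a Sobolev extension, and let $\sharp$ denote mollification at scale $1/\rho$. The potentials are bounded in $C^\gamma$, and
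\[
\|\A_i\|_{\mathcal X}\ls1,\qquad\|\A_i-\A_i^\sharp\|_{\mathcal X}+\|q_i-q_i^\sharp\|_{L^\infty}\ls\rho^{-\gamma},\qquad|\dd^b\A_i^\sharp|+|\dd^bq_i^\sharp|\ls\rho^{|b|}.
\]
Multiplication by a function in $L^{n+1}(\Omega)$ maps $H^1(\Omega)$ to $L^2(\Omega)$. Hence the energy estimates for $L_i$ and their transposes are uniform.

Set $h=\rho^{-\gamma/4}$ and $\lambda=\rho^K$, with $K$ a large fixed integer. Let $L^\sharp=\Box+2\langle\A_1^\sharp,\dd\rangle$, and let $a_i=\exp(-\int_0^t(\A_i^\sharp)^\omega)$, with the integral taken along the rays of $Y$. Call $\chi\in C^\infty(\R)$ admissible if $|\chi^{(l)}|\ls h^{-l}$. Let $\Gamma_r(\omega)=\{x\in\Gamma:|\nu\cdot\omega|<r\}$.

\begin{lemma}\label{L11}
Let $G$ vanish near $t=0$ and satisfy $|\dd^bG|\ls\rho^{|b|}$. Let $y_\chi$ be the forward solution of $L^\sharp y=e^{\ii\lambda\varphi}\chi(\varphi)G$.

{\rm(a)} For admissible $\chi$, $\|(L_1-L^\sharp)y_\chi\|_{L^2(Q)}\ls\rho^{-\gamma}$.

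{\rm(b)} Suppose $\|y_\chi(T)\|_{H^1}\ls h^3$ for all admissible $\chi$. If $|\dd^bg|\ls\rho^{|b|}$ on $\R^n$ and $0<r<1$, then
\[
\Big|\int_QG\,a_1^{-1}g(x-t\omega)\,dz\Big|\ls h^{1/4}r^{-1}+|\Gamma_r(\omega)|^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $y=y_\chi$ and $y^{(l)}=(\dd_t-\ii\lambda)^ly$. As in Lemma \ref{L2}, $\|y\|_E\ls1$ and $\|y^{(l)}\|_E\ls\rho^C$ for $l=1,2$, with $C$ independent of $K$. From $\ii\lambda y^{(l)}=\dd_ty^{(l)}-y^{(l+1)}$ we get $\|y\|_{L^2}+\|y^{(1)}\|_{L^2}\ls\rho^C/\lambda$ at each time. Since $c_1$ is the sum of a function bounded by $C\rho$ and one of $L^{n+1}$ norm $\ls\rho^{-\gamma}$, (a) follows.

Insert $\dd_t^2y=-\lambda^2y+2\ii\lambda y^{(1)}+y^{(2)}$ in the equation and pair it with $\overline y$ at $t=T$. This gives $\lambda^2\|y(T)\|^2_{L^2}=\|\nabla y(T)\|^2_{L^2}+O(\rho^C/\lambda)$. Under the hypothesis of (b), and for $K$ large, we deduce
\begin{equation}\label{fin}
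\|y_\chi(T)\|_E+\lambda\|y_\chi(T)\|_{L^2}\ls h^3 .
\end{equation}

Now let $y$ correspond to $\chi=1$. Take a partition of unity on $\varphi(\overline Q)$ consisting of $O(1/h)$ admissible functions $\chi_j$, supported in intervals $[\tau_j-h,\tau_j+h]$ with bounded overlap. The solution $y_{\chi_j}$ vanishes for $\varphi<\tau_j-h$. For $\varphi>\tau_j+h$ its energy is $\ls h^6$, by \eqref{flux} and \eqref{fin}. Its flux through any front $\{\varphi=\tau\}$ is $\ls\|\chi_jG\|^2_{L^2}\ls h$, again by \eqref{flux}. Integrating the flux across each slab and summing over $j$, we find
\[
\|Yy\|_{L^2(Q)}+\|\nabla_\perp y\|_{L^2(Q)}\ls(h^{-1}\cdot h^2)^{1/2}+h^{-1}h^3\ls h^{1/2}.
\]
Multiply the equation by $\beta Y\overline y$, where $\beta(x)$ is a smooth extension of $\nu\cdot\omega$, and integrate by parts. Since $\langle\dd y,\dd\overline y\rangle=\operatorname{Re}\big(Yy\,(\dd_t-\omega\cdot\nabla)\overline y\big)-|\nabla_\perp y|^2$, every interior term contains a factor $Yy$ or $\nabla_\perp y$. The terms at $t=T$ are controlled by \eqref{fin}. Hence
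\[
\int_\Sigma(\nu\cdot\omega)^2|\dd_\nu y|^2\ls h^{1/2}.
\]
Together with the standard bound $\|\dd_\nu y\|_{L^2(\Sigma)}\ls1$, this gives $\|\dd_\nu y\|_{L^1(\Sigma)}\ls h^{1/4}r^{-1}+|\Gamma_r(\omega)|^{1/2}$.

The transpose of $L^\sharp$ maps $v=e^{-\ii\lambda\varphi}a_1^{-1}g(x-t\omega)$ to a function of size $O(\rho^C)$. Green's formula for $y$ and $v$, with \eqref{fin} and $\|y\|_{L^2}\ls\rho^C/\lambda$, now proves (b).
\end{proof}

The mean of $|\Gamma_r(\omega)|$ over $\Sp$ is $\ls r$. So every direction lies within $r^{1/n}$ of a direction $\omega$ with $|\Gamma_r(\omega)|\ls r^{1/n}$. We take $r=h^{1/8}$ and call such $\omega$ \emph{good}. For good $\omega$ the bound in (b) is $O(\rho^{-\gamma_1})$.

Next we construct solutions of $L_2u=0$. Let $u=e^{\ii\lambda\varphi}\chi(\varphi)a_2+u'$, where $u'$ is a forward solution. Since $\|\chi a_2\|_{H^1(Q)}\ls1/h$ and $\rho^{-\gamma}/h=h^3$, the source for $u'$ has the form $e^{\ii\lambda\varphi}g_1+g_2$, with
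\[
\|g_1\|_{H^1(Q)}\ls\lambda h^3,\qquad\|g_2\|_{L^2(Q)}\ls h^3 .
\]
Here $-g_1=2\ii\lambda(\A_2-\A_2^\sharp)^\omega\chi a_2+\mathcal L_{\A_2^\sharp,q_2^\sharp}(\chi a_2)$, and $g_2$ is the rest. The energy estimate gives $\|u'\|_E\ls\lambda h^3$. Pairing the source with a backward solution of the transposed equation, and integrating by parts once in $t$, gives $\|u'\|_{L^2(Q)}\ls h^3$. Let $w$ be the forward solution of $L_1w=Vu$. By \eqref{data}, $\|w(T)\|_{H^1}\ls\lambda\ep$.

We also need analytic continuation, used as in \cite{Sen}. Vessella's theorem \cite{Ves} states the following. If $|\dd^b\mathcal F|\le M'|b|!$ on the ball of radius $2$, and $O$ is a nonempty open subset of the unit ball, then $|\mathcal F|\le CM'^{\,1-\theta}\sup_O|\mathcal F|^\theta$ on the unit ball, where $C$ and $\theta\in(0,1)$ depend only on $O$. Let $f$ be bounded and supported in $\overline Q$, and let $\mathcal C=\{|\zeta_0|<|\xi|/2\}$. Apply the theorem to $\wh f(k\zeta)$, with $M'=Ce^{Ck}$ and $k$ a small multiple of $|\log\delta|$. For small $\delta$ we obtain
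\begin{equation}\label{cont}
|\wh f|\ls\delta^{\gamma_2}\ \text{ on }\ \mathcal C\cap\{|\zeta|\le|\log\delta|\}\quad\Longrightarrow\quad\|f\|_{H^{-1}}\ls|\log\delta|^{-1}.
\end{equation}

\subsection{Stability estimate for the vector potential}

Fix a smooth function $\beta$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $G=\beta(\rho t)(\A^\sharp)^\omega a_2$. Then
\[
\|(2\ii\lambda)^{-1}Vu-e^{\ii\lambda\varphi}\chi G\|_{L^2(Q)}\ls h^3 .
\]
By Lemma \ref{L11}(a) and the energy estimate, $\|y_\chi(T)\|_{H^1}\ls h^3+\ep$. Choose $\rho$ so that $h^3=\ep$, and let $\Psi(y,\omega)=\int\A^\omega(t,y+t\omega)\,dt$. For good $\omega$, Lemma \ref{L11}(b) and integration along rays give
\[
\Big|\int_{\R^n}\big(1-e^{-\Psi(y,\omega)}\big)g(y)\,dy\Big|\ls\rho^{-\gamma_3}.
\]
The function $\Psi$ is real, bounded and H\"older continuous in $(y,\omega)$. Taking for $g$ a bump of height $1$ and width $\rho^{-\gamma_3/(2n)}$, we get $|\Psi|\ls\ep^{\gamma_4}$ for all $y$ and $\omega$. The argument of Lemma \ref{L9} then gives $|\wh\A|\ls\ep^{\gamma_4}$ on $\mathcal C$. By \eqref{cont} and interpolation with the a priori bound,
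\begin{equation}\label{Alog}
\|\A\|_{\mathcal X}\ls|\log\ep|^{-\gamma_5}.
\end{equation}

\subsection{Stability estimate for the scalar potential}

Let $\delta=\ep+\|\A\|_{\mathcal X}$ and $G=\beta(\rho t)q^\sharp a_2$. Now
\[
\|Vu-e^{\ii\lambda\varphi}\chi G\|_{L^2(Q)}\ls h^3+\lambda\delta,
\]
so $\|y_\chi(T)\|_{H^1}\ls h^3+\lambda\delta$. Choose $\rho$ so that $\lambda\delta=h^3$. Then $a_2/a_1=1+O(\delta)$. Lemma \ref{L11}(b) with $g(y)=e^{-\ii y\cdot\xi}$ gives
\[
|\wh{1_Qq}(-\omega\cdot\xi,\xi)|\ls\rho^{-\gamma_6}\qquad(|\xi|\le\rho,\ \omega\text{ good}).
\]
This transform is Lipschitz, and every direction is within $h^{1/(8n)}$ of a good one. So the hypothesis of \eqref{cont} holds for $f=1_Qq$, and $\|1_Qq\|_{H^{-1}}\ls|\log\delta|^{-1}$. The function $1_Qq$ is bounded in $H^{1/4}(\R^{1+n})$, and $q$ is bounded in $C^\gamma(\overline Q)$. Two interpolations give $\|q\|_{L^\infty(Q)}\ls|\log\delta|^{-\gamma_7}$. Together with \eqref{Alog}, this proves Theorem \ref{T2}. \qed

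\begin{thebibliography}{99}\small
\bibitem{BB} M. Bellassoued and I. Ben A\"icha, Stable determination outside a cloaking region of two time-dependent coefficients in an hyperbolic equation from Dirichlet to Neumann map, J. Math. Anal. Appl. 449 (2017).
\bibitem{BA} I. Ben A\"icha, Stability estimate for hyperbolic inverse problem with time-dependent coefficient, Inverse Problems 31 (2015), 125010.
\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. 24 (1981).
\bibitem{BMO} L. Busch, S. Mu\~noz-Thon and L. Oksanen, (In)stability results for the light ray transform, arXiv:2609.14387.
\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, 1983.
\bibitem{K1} Y. Kian, Stability in the determination of a time-dependent coefficient for wave equations from partial data, J. Math. Anal. Appl. 436 (2016).
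\bibitem{K2} Y. Kian, Recovery of time-dependent damping coefficients and potentials appearing in wave equations from partial data, SIAM J. Math. Anal. 48 (2016).
\bibitem{KRS} V. P. Krishnan, Rakesh and S. Senapati, Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients, SIAM J. Math. Anal. 53 (2021); arXiv:2010.11726.
\bibitem{KRS2} V. P. Krishnan, Rakesh and S. Senapati, Point sources and stability for an inverse problem for a hyperbolic PDE with space and time dependent coefficients, arXiv:2203.05771.
\bibitem{KV} V. P. Krishnan and M. Vashisth, An inverse problem for the relativistic Schr\"odinger equation with partial boundary data, Appl. Anal. 99 (2020).
\bibitem{KKS} N. Kumar, P. Kumar and T. Sarkar, Stability in the determination of the coefficients for coupled relativistic Schr\"odinger system, arXiv:2610.15013.
\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. 65 (1986).
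\bibitem{RS} Rakesh and W. W. Symes, Uniqueness for an inverse problem for the wave equation, Comm. Partial Differential Equations 13 (1988).
\bibitem{RSj} A. G. Ramm and J. Sj\"ostrand, An inverse problem of the wave equation, Math. Z. 206 (1991).
\bibitem{Sal} R. Salazar, Stability estimate for the relativistic Schr\"odinger equation with time-dependent vector potentials, Inverse Problems 30 (2014).
\bibitem{Sen} S. Senapati, Stability estimates for the relativistic Schr\"odinger equation from partial boundary data, Inverse Problems 37 (2021).
\bibitem{Ves} S. Vessella, A continuous dependence result in the analytic continuation problem, Forum Math. 11 (1999).
\end{thebibliography}
\end{document}
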